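# Duality at $p$ alone characterises local fields of characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dittmann characterised $\mathbb F_q((t))$ by four axioms: one on the absolute Galois group, one on the degree of imperfection, and two on the $p$-torsion of the Brauer group. We show that the Galois axiom is needed only to fix the characteristic and the value of $q$, and we weaken each of the other three. A field $K$ of characteristic $p$ with $[K:K^p]<\infty$ is a local field if and only if $\operatorname{Br}(K)[p]\neq0$ and the natural map $K^\times\to\operatorname{Hom}(H^1(K,\mathbb Z/p),\operatorname{Br}(K)[p])$ is surjective. The proof constructs the locally compact topology directly from the pairing. We also determine the optimal form of the imperfection axiom when Dittmann's other axioms are kept.

## 1. Introduction

Fix a prime $p$ and let $q$ denote a power of $p$. For a field $K$ with absolute Galois group $G_K$, let $H^1(K)$ be the group of continuous homomorphisms $G_K\to\mathbb Z/p$. The cyclic algebra pairing $(\chi,b)\in\operatorname{Br}(K)[p]$ induces a homomorphism
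$$\Theta_K\colon K^\times/K^{\times p}\longrightarrow\operatorname{Hom}\bigl(H^1(K),\operatorname{Br}(K)[p]\bigr).$$
If $K$ is a non-archimedean local field, local class field theory shows that $\operatorname{Br}(K)[p]\cong\mathbb Z/p$ and that $\Theta_K$ is bijective [D, Proposition 2.2].

### Previous results

Efrat and Fesenko [EF] showed that a field with $G_K\cong G_{\mathbb F_q((t))}$ carries a non-trivial henselian valuation, but can be far from a local field. The best characterisation of $\mathbb F_q((t))$ that I know of is due to Dittmann. Let $\mathfrak C$ be the class of finite groups having a normal subgroup of nilpotency class at most $2$ with abelian quotient. Write $G(\mathfrak C)$ for the maximal pro-$\mathfrak C$ quotient of a profinite group $G$.

**Theorem** (Dittmann [D, Theorems 1.1 and 5.7]). *A field $K$ is isomorphic to $\mathbb F_q((t))$ if it satisfies:*

- (Gal₀) $G_K(\mathfrak C)\cong G_{\mathbb F_q((t))}(\mathfrak C)$;
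- (Imp) *$K$ has exponent of imperfection at most $1$;*
- (Brau) $\operatorname{Br}(K)[p]\cong\mathbb Z/p$;
- (Pair) *$\Theta_K$ is bijective.*

An example of Fehm [D, Remark 4.8] shows that (Imp) cannot simply be omitted.

Dittmann's proof first obtains a valuation from (Gal₀), using a prime $\ell\ne p$. The axioms at $p$ are then used to analyse this valuation. In characteristic different from $p$, obtaining a valuation from duality at $p$ alone is a well-known problem about Demushkin groups. It has been solved for $p=2$ in rank $3$ [KS, MTT].

### New results

Our main theorem assumes no valuation and makes no comparison with the Galois group of a local field. It does not assume that $H^1(K)$ is countable. Put $\Gamma_K=G_K^{\mathrm{ab}}/p=\operatorname{Hom}(H^1(K),\mathbb Z/p)$.

**Theorem A.** *Let $K$ be a field of characteristic $p$ with $[K:K^p]<\infty$. The following are equivalent.*

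- (a) *$K\cong\mathbb F_q((t))$ for some power $q$ of $p$.*
- (b) *$K$ is imperfect and $\Theta_K$ is bijective.*
- (c) *$\operatorname{Br}(K)[p]\ne0$ and $\Theta_K$ is surjective.*
- (d) *$\Gamma_K$ is non-trivial, and there is a surjective homomorphism $\rho\colon K^\times\to\Gamma_K$ such that, for every $b\in K^\times$, the automorphism $\rho(b)$ fixes the roots of $T^p-T-b$.*

Thus, among imperfect fields of characteristic $p$ with finite degree of imperfection, the single axiom (Pair) characterises local fields. The implication (d)⇒(a) is a converse to local class field theory modulo $p$.

For fields whose characteristic is not given in advance, we obtain Dittmann's theorem with each of its four axioms weakened.

**Corollary B.** *A field $K$ is isomorphic to $\mathbb F_q((t))$ if it satisfies:*

1. *the maximal metabelian quotients of $G_K$ and $G_{\mathbb F_q((t))}$ are isomorphic;*
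2. *if $\operatorname{char}K=p$, then $[K:K^p]<\infty$;*
3. $\operatorname{Br}(K)[p]\neq0$;
4. *$\Theta_K$ is surjective.*

*If $K$ has characteristic $p$ or contains a primitive $p$-th root of unity (so always when $p=2$), then condition 1 can be replaced by $G_K^{\mathrm{ab}}\cong G^{\mathrm{ab}}_{\mathbb F_q((t))}$.*

Finally, we determine exactly how far (Imp) can be relaxed if the other three axioms are kept.

**Theorem C.** *If $K$ satisfies* (Gal₀), (Brau) *and* (Pair), *then $K$ has characteristic $p$, and either $K\cong\mathbb F_q((t))$ or $[K:K^p]=2^{\aleph_0}$.*

Fehm's example shows that the second case occurs.

Each hypothesis in the implication (c)⇒(a) of Theorem A is needed:

- For a perfect field of characteristic $p$, the source and target of $\Theta_K$ both vanish. So $\operatorname{Br}(K)[p]\ne0$ cannot be dropped.
- For the henselisation of $\mathbb F_q(t)$ at $t$, the map $\Theta_K$ is injective with dense image, and (Brau) holds. So surjectivity cannot be replaced by non-degeneracy of the pairing.
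- By Fehm's example, $[K:K^p]<\infty$ cannot be dropped.
- The field $\mathbb Q_p$ satisfies (c), so the characteristic must be specified.

### Outline

The main work is (d)⇒(a). In §2 we turn $\rho$ into a derivation $d$ from $K$ to the compact group $\operatorname{Hom}(K,\mathbb F_p)$. We find a large additive subgroup of $k=\ker d$ whose action on differentials is relatively compact. The algebraic results of §3 imply that every limit of these multiplication operators is again multiplication by an element of $k$. This produces an infinite compact subgroup of $k$, and in §4 we show that it is an open subgroup for a field topology. The proofs are completed in §§5–6.

The link between $\operatorname{Br}(K)[p]$, differentials and the Cartier operator that guides §2 is classical [GS, §9.2]. Comparing the cardinalities of a vector space and its dual also plays a role in [D, §4].

## 2. The derivation attached to $\rho$

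Throughout §§2–4, $K$ is a field of characteristic $p$ with $[K:K^p]<\infty$, and $\rho$ is as in (d). Put $\wp(x)=x^p-x$ and $X=K/\wp(K)$.

Let $D$ be the group of all additive maps $K\to\mathbb F_p$. With the topology of pointwise convergence it is profinite. For $a\in K$ and $\varphi\in D$, define
$$(a\varphi)(x)=\varphi(ax),\qquad (C\varphi)(x)=\varphi(x^p).$$
This makes $D$ a $K$-vector space. The additive maps $\varphi\mapsto a\varphi$ and $C$ are continuous, and
$$C(a^p\varphi)=a\,C\varphi. \tag{1}$$

The subgroup
$$V=\{\varphi\in D: C\varphi=\varphi\}=\operatorname{Hom}(X,\mathbb F_p)$$
is compact. An element of $K$ lies in $\wp(K)$ if and only if every element of $V$ kills it.

Artin–Schreier theory identifies $\Gamma_K$ with $V$: an automorphism $\sigma$ corresponds to $a\mapsto\sigma\alpha-\alpha$, where $\wp(\alpha)=a$. So (d) says that $V\ne0$ and that $\rho\colon K^\times\to V$ is a surjective homomorphism with
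$$\rho(b)(b)=0\qquad\text{for all }b\in K^\times. \tag{2}$$

Define $d\colon K\to D$ by $d0=0$ and $db=b\,\rho(b)$ for $b\neq 0$. Write $dK$ for the image of $d$, and let $M\subseteq D$ be the $K$-span of $V$.

**Lemma 2.1.** *The map $d$ is a derivation, and $C\circ d=0$. Its kernel $k$ is a subfield with $K^p\subseteq k\subsetneq K$. The space $M$ is spanned by $dK$ and has finite positive dimension over $K$.*

*Proof.* For $a,b\in K^\times$, equation (2) gives
$$0=\rho(ab)(ab)=\rho(a)(ab)+\rho(b)(ab)=(da)(b)+(db)(a).$$
Hence $(db)(a)=-(da)(b)$, and this also holds if $a$ or $b$ is zero. The right side is additive in $b$, so $d$ is additive. The Leibniz rule follows from $\rho(ab)=\rho(a)+\rho(b)$.

Consequently $k$ is a subfield containing $K^p$, and $d$ is $k$-linear. Moreover
$$(C\,db)(x)=(db)(x^p)=-\bigl(d(x^p)\bigr)(b)=0.$$

Since $V=\{b^{-1}db:b\in K^\times\}\neq0$, we have $k\ne K$, and $dK$ spans $M\neq 0$. Finally, $dK\cong K/k$ is finite-dimensional over $k$. ∎

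Put $n=\dim_KM$.

**Lemma 2.2.** *The field $K$ is infinite, and $|X^n|<|K|=|k|=|K^p|$.*

*Proof.* By Lemma 2.1, $K$ is imperfect, hence infinite. The equalities hold because $K\cong K^p\subseteq k\subseteq K$. The inequality is clear if $X$ is finite. Otherwise surjectivity of $\rho$ gives $|K|\ge|V|=2^{|X|}>|X|=|X^n|$. ∎

The next identity is our source of compactness.

**Lemma 2.3.** *Let $u\in K\setminus k$ and $s\in k$. If $u\,\wp(s)\in\wp(K)$, then*
$$s\,du\in uV+(u+1)V.$$

*Proof.* Suppose first that $\wp(x)=cb$ with $x\in K$, $c\in k$ and $b\in K^\times$. Then
$$x\rho(b)=x^p\rho(b)-d(cb).$$
By (1) and Lemma 2.1, $C$ sends the right side to $x\rho(b)$. Hence $x\rho(b)\in V$.

Now choose $x\in K$ with $\wp(x)=\wp(s)u$. Then $\wp(x+s)=\wp(s)(u+1)$. By the first paragraph, both $x\rho(u)$ and $(x+s)\rho(u+1)$ lie in $V$. Since $d(u+1)=du$, we have
$$s\,du=(u+1)\cdot(x+s)\rho(u+1)-u\cdot x\rho(u).$$
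This proves the lemma. ∎

## 3. Two algebraic results

The first result is an analogue of Cartier's description of exact forms. It shows that $dK$ is cut out of $M$ by a closed condition.

**Proposition 3.1.** *We have $\{m\in M:Cm=0\}=dK$.*

*Proof.* Put $F=K^p$ and $Z=\{m\in M:Cm=0\}$. By (1), $Z$ is a finite-dimensional $F$-vector space, and by Lemma 2.1 it contains $dK$. Let
$$e=\dim_FZ,\qquad \delta=\dim_FdK=[K:F]-[k:F].$$
We must show $e\le\delta$. Fix an identification $Z=F^e$.

Choose a $K$-basis $\omega_1,\dots,\omega_n$ of $M$ consisting of elements of $V$. Define an additive map
$$\Phi\colon M\to M,\qquad \Phi\Bigl(\sum x_i\omega_i\Bigr)=\sum\wp(x_i)\,\omega_i.$$
By (1), $C\Phi(m)=m-Cm$ for all $m\in M$. Thus $\Phi(m)\in Z$ if and only if $m\in V$, and
$$H:=\Phi(V)=Z\cap\Phi(M).$$

As $M/\Phi(M)\cong X^n$, Lemma 2.2 shows that $H$ has index less than $|F|$ in $Z$. So $H$ meets each coordinate axis of $F^e$ in an infinite subgroup. It therefore contains a product of $e$ infinite subsets of $F$. Hence no non-zero polynomial in $F[T_1,\dots,T_e]$ vanishes on $H$.

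Next choose a $k$-basis of $K$, and let $A_j\subseteq K^\times$ be the set of elements whose $j$-th coordinate is $1$. Each of these finitely many sets is an affine $F$-space of dimension $\delta$, and $K^\times=\bigcup_jk^\times A_j$. Since $\rho$ is surjective and kills $k^\times$,
$$H=\bigcup_j\Phi(\rho(A_j)).$$

In $F$-coordinates, $d$ is linear, while $\Phi$, the multiplication of $K$ and its action on $M$ are polynomial maps. Also $\rho(b)=b^{p-1}db/b^p$, where $b\mapsto b^p$ is an $F$-valued polynomial function without zeros on $A_j$. So $\Phi\circ\rho\colon A_j\to F^e$ is given by $e$ rational functions in $\delta$ variables, defined at every point of $A_j$.

If $e>\delta$, these rational functions satisfy a non-zero polynomial relation $f_j$ over $F$. Then $\prod_jf_j$ vanishes on $H$, a contradiction. ∎

The second result holds for abstract derivations.

**Proposition 3.2.** *Let $K/k$ be a finite extension of fields of characteristic $p$ with $K^p\subseteq k\ne K$. Let $d\colon K\to M$ be a derivation with kernel $k$ whose image spans the $K$-vector space $M$. If $\beta\in\operatorname{End}_K(M)$ satisfies $\beta(dK)\subseteq dK$, then $\beta$ is multiplication by an element of $k$.*

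*Proof.* Write $[K:k]=p^r$, so that $r\ge1$ and $\dim_kdK=p^r-1$. For $f\in k[T]$, let $N_f$ be the kernel of $f(\beta)$ on $dK$. Since $f(\beta)$ is $K$-linear, $f(\beta)\circ d$ is a derivation. Its kernel is a field $K_f$ between $k$ and $K$, and $N_f\cong K_f/k$. Therefore
$$\dim_kN_f=p^a-1\quad\text{for some }a\ge0. \tag{3}$$

Let $\mu\in k[T]$ be the minimal polynomial of $\beta$ on $dK$. We claim that $\mu$ is irreducible.

Suppose $\mu=fg$ with $f,g$ coprime and non-constant. Then $dK=N_f\oplus N_g$ with both summands non-zero. By (3),
$$p^r-1=(p^a-1)+(p^b-1)\quad\text{with }a,b\ge1,$$
which is impossible modulo $p$.

So $\mu=f^j$ with $f$ irreducible. If $j\ge2$, then $N_f\subsetneq N_{f^2}$, and $f(\beta)$ embeds $N_{f^2}/N_f$ in $N_f$. By (3), there are $a<b$ with $p^b-1\le2(p^a-1)$. This is impossible since $p^b\ge2p^a$. The claim follows.

Now $k'=k[T]/(\mu)$ is a field and $dK$ is a $k'$-vector space. Hence $[k':k]$ divides $p^r-1$, so $k'/k$ is separable. As $K/k$ is purely inseparable, $K'=K\otimes_kk'$ is a field.

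The extension $K'/k'$, the derivation $d\otimes1\colon K'\to M\otimes_kk'$ and the operator $\beta\otimes1$ again satisfy the hypotheses of the proposition. The minimal polynomial of $\beta\otimes1$ on $dK\otimes_kk'$ is still $\mu$. By the claim, $\mu$ is irreducible over $k'$. But it has a root in $k'$, so it is linear.

Thus $\beta$ acts on $dK$ as a scalar in $k$. Since $dK$ spans $M$, it acts on $M$ as the same scalar. ∎

## 4. Construction of the topology

We need an elementary case of the familiar principle that separate continuity implies joint continuity.

**Lemma 4.1.** *Let $P_1,\dots,P_r$ be profinite abelian groups killed by $p$. Let $f\colon P_1\times\dots\times P_r\to\mathbb F_p$ be additive and continuous in each variable separately. Then there are open subgroups $U_j\subseteq P_j$ such that $f(x_1,\dots,x_r)=0$ whenever $x_j\in U_j$ for at least one $j$.*

*Proof.* We use induction on $r$, the case $r=1$ being clear. Let $U_j$ be the set of $x\in P_j$ such that $f$ vanishes whenever its $j$-th argument is $x$. This is a closed subgroup. Replacing each $P_j$ by $P_j/U_j$, we may assume that all $U_j$ are zero, and we must show that all $P_j$ are finite.

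Suppose not. Let $P_i^\vee$ be the group of continuous homomorphisms $P_i\to\mathbb F_p$, and choose $j$ with $\kappa=|P_j^\vee|$ maximal. Then $\kappa$ is infinite, and $|P_j|=2^\kappa$ by Pontryagin duality.

Fixing the $j$-th argument of $f$ gives a form in $r-1$ variables. By induction this form factors through finite discrete quotients, so it is an element of $\bigotimes_{i\ne j}P_i^\vee$. As $U_j=0$, we obtain an injection of $P_j$ into this tensor product. The tensor product has cardinality at most $\kappa$, a contradiction. ∎

We return to the setting of §2. The *weak topology* on $K$ is the coarsest topology for which every $m\in M$ is a continuous map $K\to\mathbb F_p$. Choose $u_1,\dots,u_n\in K$ such that $du_1,\dots,du_n$ is a $K$-basis of $M$, and put
$$S=\{s\in k:\ u_i\,\wp(s)\in\wp(K)\text{ for }i=1,\dots,n\}.$$
This is the kernel of an additive map $k\to X^n$, so it is infinite by Lemma 2.2.

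**Proposition 4.2.** *There is an additive subgroup $P$ with $S\subseteq P\subseteq k$ that is profinite in the weak topology.*

*Proof.* Identify $\operatorname{Hom}_K(M,D)$ with the profinite group $D^n$ by $\beta\mapsto(\beta(du_i))_i$. For each $m\in M$, the evaluation map $\beta\mapsto\beta(m)$ is continuous.

Let $\iota\colon K\to\operatorname{Hom}_K(M,D)$ send $a$ to multiplication by $a$. It is injective because $M\neq0$. We have $(a\,du_i)(x)=(x\,du_i)(a)$, and the elements $x\,du_i$ generate $M$ additively. So the topology induced on $K$ by $\iota$ is the weak topology. It therefore suffices to show that the closure of $\iota(S)$ lies in $\iota(k)$.

Let $\beta$ be in this closure. The set $u_iV+(u_i+1)V$ is compact, hence closed in $D$. By Lemma 2.3 and continuity,
$$\beta(du_i)\in u_iV+(u_i+1)V\subseteq M.$$
Thus $\beta\in\operatorname{End}_K(M)$.

For $b\in K$ and $s\in S$ we have $C(s\,db)=C(d(sb))=0$. By continuity, $C(\beta(db))=0$. Proposition 3.1 now gives $\beta(dK)\subseteq dK$, and Proposition 3.2 gives $\beta\in\iota(k)$. ∎

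Fix such a group $P$, with its weak topology.

**Lemma 4.3.** *Let $c\in k$ and let $W$ be an open subgroup of $P$. There is an open subgroup $U$ of $P$ such that $cx\in W$ and $xy\in W$ for all $x\in U$ and $y\in P$.*

*Proof.* For $a\in K$ and $j\ge1$, consider the form
$$P^j\times V\to\mathbb F_p,\qquad(x_1,\dots,x_j,\omega)\mapsto\omega(ax_1\cdots x_j).$$
It is continuous in $\omega$ by the definition of the topology on $D$. It is continuous in each $x_i$ because $K$-multiples of $\omega$ lie in $M$. By Lemma 4.1, there is an open subgroup $U_{a,j}$ of $P$ such that
$$ax_1\cdots x_j\in\wp(K)\qquad\text{for all }x_1\in U_{a,j}\text{ and }x_2,\dots,x_j\in P.$$

Let $U_0$ be the intersection of the groups $U_{a,j}$ for the finitely many pairs
$$(a,j)=(u_ic,\,1),\quad(u_ic^p,\,p),\quad(u_i,\,2),\quad(u_i,\,2p)\qquad(1\le i\le n).$$
For $x\in U_0$ and $y\in P$, the elements $cx$ and $xy$ lie in $k$, and both $u_i\wp(cx)$ and $u_i\wp(xy)$ lie in $\wp(K)$ for every $i$. Hence $cx,xy\in S\subseteq P$.

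Since $W$ is open, there are $m_1,\dots,m_l\in M$ with $W\supseteq P\cap\bigcap_h\ker m_h$. Apply Lemma 4.1 to the forms $x\mapsto m_h(cx)$ on $P$ and $(x,y)\mapsto m_h(xy)$ on $P\times P$. We obtain an open subgroup $U\subseteq U_0$ such that all of them vanish for $x\in U$. This $U$ has the required property. ∎

**Proof of Theorem A, (d)⇒(a).** Give the additive group of $k$ the topology in which the open subgroups of $P$ form a basis of neighbourhoods of $0$. By Lemma 4.3 this is a ring topology. It is Hausdorff, locally compact and non-discrete, because $P$ is an infinite profinite group. Multiplication by any element of $k^\times$ is a homeomorphism.

We check that inversion is continuous. The subring
$$O=\{c\in k:cP\subseteq P\}$$
is open by Lemma 4.3, hence also closed. It lies in $x^{-1}P$ for any non-zero $x\in P$, so it is compact.

Applying Lemma 4.3 to a proper open subgroup $W$ of $P$, we find $\pi\ne0$ with $\pi P\subsetneq P$. Then $\pi$ is a non-unit of $O$, so the compact open ideals $\pi^jO$ decrease strictly. Their intersection is zero, since a non-zero ideal of $O$ is open and therefore has finite index. By compactness they form a basis of neighbourhoods of $0$.

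For $j\ge1$, the geometric series now shows that $1+\pi^jO$ is closed under inversion. So inversion is continuous at $1$, and hence on all of $k^\times$.

Thus $k$ is a non-discrete locally compact topological field of characteristic $p$. Every such field is a Laurent series field over a finite field [W, Chapter I, §4, Theorem 8]. The same then holds for its finite extension $K$. ∎

## 5. Completion of the proofs of Theorem A and Corollary B

**(a)⇒(b).** This is local class field theory, as recalled in §1.

**(b)⇒(c).** Since $K^\times/K^{\times p}\neq1$ and $\Theta_K$ is injective, the target of $\Theta_K$ is non-zero. Hence $\operatorname{Br}(K)[p]\ne0$.

**(c)⇒(d).** In characteristic $p$, the group $\operatorname{Br}(K)[p]$ is generated by the classes $(\chi,b)$, by a theorem of Teichmüller [GS, §9.1]. So $H^1(K)\ne0$ and $\Gamma_K$ is non-trivial.

Choose a surjective linear map $\lambda\colon\operatorname{Br}(K)[p]\to\mathbb Z/p$ and put
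$$\rho(b)=\lambda\circ\Theta_K(b)\in\operatorname{Hom}(H^1(K),\mathbb Z/p)=\Gamma_K.$$
As $\Theta_K$ is surjective and $\lambda$ has a section, $\rho$ is surjective.

Let $\chi_b$ be the Artin–Schreier character of $T^p-T-b$. Either $\chi_b=0$, or this polynomial is irreducible and $b$ is the norm of one of its roots. In both cases $(\chi_b,b)=0$, by the norm criterion for cyclic algebras [GS, Corollary 4.7.5]. Hence $\chi_b(\rho(b))=0$, which means that $\rho(b)$ fixes the roots. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** We use two standard consequences of local class field theory. For every finite extension $L$ of $\mathbb F_q((t))$, the group $H^1(L)$ is countably infinite. Also,
$$G^{\mathrm{ab}}_{\mathbb F_q((t))}\cong\widehat{\mathbb Z}\times\mathbb Z/(q-1)\times\mathbb Z_p^{\mathbb N}. \tag{4}$$

Under either form of condition 1, $H^1(K)$ is countably infinite. By conditions 3 and 4, $K^\times/K^{\times p}$ is uncountable.

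Suppose $\operatorname{char}K\neq p$, and let $E=K(\mu_p)$. As $[E:K]$ is prime to $p$, the group $K^\times/K^{\times p}$ embeds in $E^\times/E^{\times p}$. The latter is isomorphic to $H^1(E)$ by Kummer theory. So $H^1(E)$ is uncountable. If $E=K$, this is already a contradiction.

In general $E/K$ is abelian, so every cyclic extension of $E$ lies in the maximal metabelian extension of $K$. Therefore $H^1(E)=\operatorname{Hom}_{\mathrm{cont}}(N,\mathbb Z/p)$ for an open subgroup $N$ of the maximal metabelian quotient of $G_K$. By condition 1, $N$ is a quotient of $G_L$ for some finite extension $L$ of $\mathbb F_q((t))$. So $H^1(E)$ is countable, again a contradiction.

Hence $\operatorname{char}K=p$, and Theorem A gives $K\cong\mathbb F_{q'}((t))$ for some $q'$. Comparing torsion subgroups in (4) shows that $q'=q$. ∎

## 6. Proof of Theorem C

Write $\mathfrak c=2^{\aleph_0}$. We use the following result of Dittmann, whose proof does not involve (Imp) [D, Corollary 5.2, Proposition 5.3, Lemmas 4.5 and 4.6].

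> If $K$ satisfies (Gal₀), (Brau) and (Pair), then $K$ has characteristic $p$ and carries a discrete valuation with finite residue field. If $L$ is the completion, the natural map $K^\times/K^{\times p}\to L^\times/L^{\times p}$ is an isomorphism.

In particular $|K|=\mathfrak c$, so $[K:K^p]\le\mathfrak c$. Assume that $[K:K^p]<\mathfrak c$. We will show that $L/K$ is separable algebraic. Such extensions preserve the degree of imperfection, so it will follow that $[K:K^p]=[L:L^p]=p$. Corollary B then gives $K\cong\mathbb F_q((t))$.

**Step 1: $[L:K]\le[K:K^p]$.** Write $L=\mathbb F_{q'}((t))$ with $t\in K$. Apply §2 to the field $L$, with the map $\rho$ supplied by (a)⇒(d). In this step, $V$ and $d$ refer to $L$. The kernel of $d$ is a proper subfield containing $L^p$, so it equals $L^p$, and $dt\neq0$.

Let $M_0$ be the $K$-span of $dK$. Then $\dim_KM_0\le[K:K^p]$, since $d$ is $K^p$-linear. As $L^\times=K^\times L^{\times p}$, we have $V=\rho(K^\times)\subseteq M_0$.

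For $s\in\mathbb F_{q'}[[t^p]]$, Hensel's lemma gives $t\wp(s)\in\wp(L)$. By Lemma 2.3,
$$s\,dt\in tV+(t+1)V\subseteq M_0.$$
These elements $s$ span $L$ over $\mathbb F_p(t)\subseteq K$. Hence $L\,dt\subseteq M_0$, which proves Step 1.

**Step 2: every $w\in L\setminus L^p$ is separable algebraic over $K$.** Put $F=K^p$. Then $|F|=\mathfrak c$, and $[L:F]<\mathfrak c$ by Step 1. Choose $F$-bases $(e_i)$ of $K$, $(f_j)$ of $L^p$, and $(g_l)$ of $L$.

Let $F_0\subseteq F$ be the subfield generated by the coordinates of all the elements $e_i$, $f_j$ and $wf_j$ in the basis $(g_l)$. Then $|F_0|<\mathfrak c$, so there is $c\in F$ transcendental over $F_0$.

Since $c+w\in L^\times=K^\times L^{\times p}$, there is a non-trivial relation between finite sums
$$\sum_ix_ie_i=(c+w)\sum_jy_jf_j,\qquad x_i,y_j\in F.$$
In the basis $(g_l)$, this is a homogeneous linear system for the $x_i$ and $y_j$ with coefficients in $F_0[c]$. It therefore has a non-zero solution in $F_0(c)$ and, after clearing denominators, in $F_0[c]$.

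Since $c$ is transcendental over $F_0$, the equations of the system remain true when $c$ is replaced by an indeterminate $T$. This gives an identity in $L[T]$:
$$b(T)=(T+w)\,z(T),\qquad 0\ne b\in K[T],\quad 0\neq z\in L^p[T].$$

The minimal polynomial of $-w$ over $L^p$ is $(T+w)^p$. So the multiplicity of $-w$ as a root of $z$ is divisible by $p$ (it may be zero). Hence $-w$ is a root of $b$ with multiplicity congruent to $1$ modulo $p$.

Thus $w$ is algebraic over $K$. It is also separable, since an inseparable element has multiplicity divisible by $p$ in every non-zero polynomial over $K$. This proves Step 2.

The set $L\setminus L^p$ generates $L$ additively, so $L/K$ is separable algebraic. This proves Theorem C. ∎

**Remark.** Theorem C uses (Gal₀) to obtain a valuation. I do not know whether, when $[K:K^p]$ is infinite, the axioms (Brau) and (Pair) alone force a field of characteristic $p$ to be a dense subfield of a local field.
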